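# Partial null controllability of coupled heat equations: a proof without estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammar Khodja, Chouly and Duprez proved that the first $p$ components of a system of heat equations with constant matrices $A,B$ can be controlled if and only if the first $p$ rows of the Kalman matrix are independent. We deduce this theorem from the null controllability of a single heat equation by applying Duhamel's formula three times. We also give a short proof of their theorem for time-dependent matrices, and replace its sufficient condition by a necessary and sufficient one.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, $\omega\subset\Omega$ a nonempty open set, and $T>0$. Put $Q=\Omega\times(0,T)$ and $q=\omega\times(0,T)$. Consider

$$
\partial_t y=\Delta y+Ay+B\mathbf 1_\omega u\ \text{ in }Q,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0, \tag{1}
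$$

where $A$ is an $n\times n$ matrix, $B$ is an $n\times m$ matrix, $y_0\in L^2(\Omega)^n$ and $u\in L^2(Q)^m$.

Let $1\le p\le n$, and let $\Pi:\mathbb R^n\to\mathbb R^p$ be the projection onto the first $p$ coordinates. The system is *$\Pi$-null controllable* if, for every $y_0$, the set $\{\Pi y(T):u\in L^2(Q)^m\}$ contains $0$. It is *$\Pi$-approximately controllable* if, for every $y_0$, this set is dense in $L^2(\Omega)^p$.

**Theorem 1** (Ammar Khodja, Chouly and Duprez [1, Theorem 1.1]). *Let $A,B$ be constant, and put $[A|B]=(B|AB|\cdots|A^{n-1}B)$. The following are equivalent:*

- *System (1) is $\Pi$-null controllable.*
- *System (1) is $\Pi$-approximately controllable.*
- $\operatorname{rank}\Pi[A|B]=p$.

### Previous proofs

The proof in [1] builds a time-dependent change of variables that puts the system in block companion form, with separate cases according to the ranks. It then invokes the null controllability of cascade systems [3, 4], which rests on a Carleman estimate for systems. Necessity uses further changes of variables, duality and backward uniqueness.

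One can also reduce sufficiency to the case $p=n$ by restricting to the range of $[A|B]$, but that case contains the difficulty. Three methods have been used for it and for related Kalman theorems.

1. **Carleman estimates for systems**, by Ammar Khodja, Benabdallah, Dupaix and González-Burgos [2, 3].
2. **The Lebeau–Robbiano iteration**, combined with a spectral inequality and small-time cost estimates for ODEs. See Lissy and Zuazua [5] and the recent extensions [6, 7]. These papers allow general diffusion matrices, which we do not consider.
3. **Fictitious controls and algebraic solvability** [8–11]. One first controls the coupled system with a regular control in every equation, and then eliminates the extra controls by differentiation. For parabolic systems, the regular controls come from weighted Carleman estimates, or from cut-offs and local parabolic regularity. See [12] and [10, Proposition 3.1].

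### What is new

**A shorter proof of Theorem 1 (Section 2).** It uses no inequality, adjoint system, normal form or limiting process, and no controllability result for systems. It treats all $n,m,p$ at once, including $p=n$. The control lies in $C_c^\infty(q)^m$ and is given by a formula in terms of scalar null controls.

The proof is a reduced form of the third method. Its Step 2 is a variant of the cut-off idea of González-Burgos and Pérez-García [12]. Its Step 3 is the integration by parts used for ODEs in [13, proof of Theorem 1.18] and adapted to PDEs in [8, 9]. The simplification is to remove the coupling and project *before* controlling. The fictitious control is then needed only for the plain heat equation, where a single space-time cut-off makes it a test function.

**A sharp criterion for time-dependent matrices (Section 3).** Theorem 2 shows that (1) is $\Pi$-null controllable exactly when the corresponding ODE is. It contains [1, Theorem 1.2], with no additional regularity. To my knowledge this equivalence is new for non-analytic coefficients.

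The space-dependent $2\times2$ example of [1, Theorem 1.3] is a separate result and is not treated here.

### What is used

The only result from control theory that we use is the null controllability of the scalar heat equation, due to Lebeau and Robbiano [14] and Fursikov and Imanuvilov [15]. Write

$$
P=\partial_t-\Delta,\qquad W=L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega)).
$$

> **(H)** Let $q'=\omega'\times(a,b)\subset Q$ be a nonempty open cylinder. For every $h\in L^2(\Omega)$ there is $z\in W$ such that $z(0)=h$, $z(T)=0$, and $Pz\in L^2(Q)$ vanishes outside $q'$.

This is the usual statement on the interval $(a,b)$, with zero control before $a$ and after $b$.

Statement (H) is the case $n=m=p=1$, $A=0$, $B=1$ of Theorem 1, so every proof must use it or reprove it. The passage from (H) to systems is not a formality. For boundary controls in one dimension, the scalar equation is null controllable, but the Kalman condition is not sufficient for systems [16].

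We also use three textbook facts about the Dirichlet heat semigroup $e^{t\Delta}$, which acts componentwise on vectors.

- A distribution solution of $Pz=0$ in an open set is $C^\infty$ there.
- The operator $e^{T\Delta}$ is injective and has dense range, by the eigenfunction expansion.
- Duhamel's formula holds: if $z\in W$ and $Pz\in L^2(Q)$, then

$$
z(T)=e^{T\Delta}z(0)+\Lambda(Pz),\qquad\text{where}\quad \Lambda F=\int_0^Te^{(T-t)\Delta}F(t)\,dt. \tag{D}
$$

## 2. Proof of Theorem 1

Put $K_j(t)=\Pi e^{(T-t)A}A^jB$, so that $K_j'=-K_{j+1}$.

**Step 1: remove the coupling.** If $y$ solves (1), then $P(\Pi e^{(T-t)A}y)=K_0\mathbf 1_\omega u$. By (D),

$$
\Pi y(T)=e^{T\Delta}\,\Pi e^{TA}y_0+\Lambda(K_0\mathbf 1_\omega u). \tag{2}
$$

**Step 2: cut out the scalar control.** We claim that

$$
\text{for every }h\in L^2(\Omega)^p\text{ there is }f\in C_c^\infty(q)^p\text{ with }\Lambda f=e^{T\Delta}h. \tag{3}
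$$

Apply (H) to each component of $h$, with a cylinder whose closure $\Gamma$ lies in $q$. This gives $z\in W^p$ with $z(0)=h$, $z(T)=0$ and $Pz=0$ in $Q\setminus\Gamma$. In particular, $z$ is smooth in $Q\setminus\Gamma$.

Choose $\chi\in C_c^\infty(q)$ equal to $1$ near $\Gamma$. Then $(1-\chi)z$ is smooth in all of $Q$ and equals $z$ outside $\operatorname{supp}\chi$. Hence $f=-P((1-\chi)z)$ belongs to $C_c^\infty(q)^p$. Formula (D) for $(1-\chi)z$ reads $0=e^{T\Delta}h-\Lambda f$, which is (3).

**Step 3: integrate by parts.** Let $v\in C_c^\infty(q)^m$. The function $K_jv$ vanishes at $t=0$ and $t=T$, and $P(K_jv)=K_jPv-K_{j+1}v$. So (D) gives $\Lambda(K_{j+1}v)=\Lambda(K_jPv)$. Since $Pv$ is again a test function, induction gives

$$
\Lambda(K_jv)=\Lambda(K_0P^jv)\qquad(j\ge0). \tag{4}
$$

**Conclusion.** By the Cayley–Hamilton theorem, the range $X$ of $[A|B]$ is $A$-invariant, so $e^{sA}X=X$ for all $s$. Therefore the matrix

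$$
\mathcal K(t)=(K_0(t)|\cdots|K_{n-1}(t))=\Pi e^{(T-t)A}[A|B]
$$

has range $\Pi X$ for every $t$.

*Suppose that $\operatorname{rank}\Pi[A|B]=p$.* Then $\mathcal K$ has the smooth right inverse $\mathcal K^\top(\mathcal K\mathcal K^\top)^{-1}$. Its $m\times p$ blocks $M_j(t)$ satisfy $\sum_jK_jM_j=I_p$. Given $h\in L^2(\Omega)^p$, take $f$ from (3) and set

$$
\boxed{\,u=\sum_{j=0}^{n-1}P^j(M_jf)\in C_c^\infty(q)^m.\,} \tag{5}
$$

By (4) and (3), $\Lambda(K_0u)=\sum_j\Lambda(K_jM_jf)=\Lambda f=e^{T\Delta}h$. Thus (2) becomes

$$
\Pi y(T)=e^{T\Delta}\big(\Pi e^{TA}y_0+h\big).
$$

As $h$ varies, the right side runs through the range of $e^{T\Delta}$, which contains $0$ and is dense. Both controllability properties follow.

*Suppose that $\operatorname{rank}\Pi[A|B]<p$.* Take a nonzero $\xi\in\mathbb R^p$ orthogonal to $\Pi X$. Then $\xi^\top K_0\equiv0$, and (2) gives

$$
\xi\cdot\Pi y(T)=e^{T\Delta}\big(\xi\cdot\Pi e^{TA}y_0\big).
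$$

This does not depend on $u$, so approximate controllability fails. It is nonzero for some $y_0$, because $\Pi e^{TA}$ is onto and $e^{T\Delta}$ is injective. So null controllability fails too. $\blacksquare$

## 3. Time-dependent matrices

This section is not needed for Theorem 1. Let $A$ and $B$ depend on $t$. Define the invertible matrix $R(t)$ by $R'=-RA$ and $R(T)=I_n$, and put

$$
K(t)=\Pi R(t)B(t).
$$

**Theorem 2.** *Let $A$ be of class $C^{p-1}$ and $B$ of class $C^p$ on $[0,T]$. The following are equivalent:*

- *(a) System (1) is $\Pi$-null controllable.*
- *(b) System (1) is $\Pi$-approximately controllable.*
- *(c) The columns of the matrices $K(t)$, $0\le t\le T$, together span $\mathbb R^p$.*

Condition (c) says that the Gramian $\int_0^TKK^\top dt$ is invertible. This is the classical criterion for steering the first $p$ components of the ODE $\dot x=Ax+Bu$.

**Corollary** ([1, Theorem 1.2]). *Let $A\in C^{n-1}$ and $B\in C^n$. Put $B_0=B$ and $B_{j+1}=AB_j-B_j'$. If $\Pi(B_0|\cdots|B_{n-1})(T)$ has rank $p$, then (a) and (b) hold.*

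*Proof.* We have $K^{(j)}=(-1)^j\Pi RB_j$. So $\xi^\top K\equiv0$ implies $\xi^\top\Pi B_j(T)=0$ for all $j<n$, and hence $\xi=0$. This is (c). $\blacksquare$

Formula (5) cannot be used at this regularity, because the $M_j$ need not have enough derivatives. We replace it by one local energy estimate. It plays the role of the successive Carleman-weighted estimates of [4]. Its quadratic form is borrowed from high-gain observers [17], and similar forms appear in hypocoercivity [18].

**Lemma.** *Let $U'\Subset U\subset\mathbb R^{N+1}$ be open sets, $r\ge1$ and $\kappa>0$. Let $g_0,\dots,g_{r-1}$ be classical solutions in $U$ of*

$$
(\partial_t+\Delta)g_i=g_{i+1}\quad(0\le i<r),\qquad\text{where}\quad |g_r|\le\kappa\sum_{j<r}|g_j|.
$$

*Then $\sum_{j<r}\|g_j\|_{L^2(U')}\le C\|g_0\|_{L^2(U)}$, with $C$ depending only on $U,U',r,\kappa$.*

*Proof.* For $0\le i,j<r$ put $\beta_{ij}=\binom{i+j}{i}$. The form

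$$
\beta[w]=\sum_{i,j}\beta_{ij}w_iw_j=\int_0^\infty e^{-s}\Big(\sum_j\frac{w_js^j}{j!}\Big)^2ds
$$

is positive definite on $\mathbb R^r$, say $\beta[w]\ge c|w|^2$. Symmetrizing and using Pascal's rule gives

$$
2\sum_{i<r-1}\ \sum_{j<r}\beta_{ij}w_{i+1}w_j=\beta[w]-w_0^2. \tag{6}
$$

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $U'$. Put $\tau=\varepsilon\chi^2$, where $0<\varepsilon\le1$. Below, all integrals are over $\{\tau>0\}$, and $C$ is independent of $\varepsilon$. On that set,

$$
\tau+|\partial_t\tau|+|\nabla\tau|^2/\tau\le C\varepsilon. \tag{7}
$$

For $j<r$ put $w_j=\tau^{j+1}g_j$ and $d_j=\tau^{j+1}\nabla g_j$. Multiply the $i$-th equation by $\beta_{ij}\tau^{i+j+2}g_j$, sum over $i,j<r$, and integrate by parts:

$$
\int\sum_{i,j}\beta_{ij}\tau^{i+1}g_{i+1}w_j
=-\int\sum_{i,j}\beta_{ij}\,d_i\cdot d_j
-\int\sum_{i,j}(i+j+2)\beta_{ij}\Big(\frac{\partial_t\tau}{2\tau}w_i+\frac{\nabla\tau}{\tau}\cdot d_i\Big)w_j. \tag{8}
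$$

On the left, $\tau^{i+1}g_{i+1}=w_{i+1}/\tau$ for $i<r-1$. Also $|\tau^rg_r|\le C|w|$, because $\tau\le1$. By (6), the left side of (8) is at least

$$
\int\frac{c|w|^2-w_0^2}{2\tau}-C\int|w|^2.
$$

On the right, $\sum\beta_{ij}\,d_i\cdot d_j\ge c|d|^2$. By Young's inequality, the right side of (8) is at most

$$
C\int\Big(\frac{|\partial_t\tau|}{\tau}+\frac{|\nabla\tau|^2}{\tau^2}\Big)|w|^2.
$$

Together with (7), these bounds give

$$
(c-C\varepsilon)\int\frac{|w|^2}{\tau}\le\int\frac{w_0^2}{\tau}=\int\tau g_0^2.
$$

The integrals are finite, since $|w|^2/\tau=\sum_j\tau^{2j+1}g_j^2$. Fix $\varepsilon$ with $C\varepsilon\le c/2$. Since $\tau=\varepsilon$ on $U'$, the lemma follows. $\blacksquare$

**Proof of Theorem 2.** Applying (D) to $\Pi R(t)y$ gives

$$
\Pi y(T)=e^{T\Delta}\,\Pi R(0)y_0+\Lambda(K\mathbf 1_\omega u).
$$

If (c) fails, then $\xi^\top K\equiv0$ for some $\xi\ne0$. Then (a) and (b) fail exactly as in Section 2.

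Assume (c). As in Section 2, it suffices to solve $\Lambda(K\mathbf 1_\omega u)=e^{T\Delta}h$ for every $h\in L^2(\Omega)^p$. We shall prove that

$$
\|\psi(0)\|_{L^2(\Omega)}\le C\|K^\top\psi\|_{L^2(q)}\qquad\text{for all }\psi(t)=e^{(T-t)\Delta}\phi,\quad\phi\in L^2(\Omega)^p. \tag{9}
$$

Given (9), the functional $K^\top\psi|_q\mapsto\langle h,\psi(0)\rangle$ is well defined and bounded on a subspace of $L^2(q)^m$. It is therefore represented by some $u\in L^2(q)^m$. This means that $\langle\Lambda(K\mathbf 1_\omega u),\phi\rangle=\langle e^{T\Delta}h,\phi\rangle$ for all $\phi$, as required.

To prove (9), we use (H) in its equivalent dual form [13, Theorem 2.44]. For every nonempty open cylinder $q'\subset Q$,

$$
\|\eta(0)\|_{L^2(\Omega)}\le C_{q'}\|\eta\|_{L^2(q')}\qquad\text{for all scalar }\eta(t)=e^{(T-t)\Delta}\eta_T,\quad \eta_T\in L^2(\Omega). \tag{10}
$$

Let $V$ be the set of $v\in\mathbb R^p$ for which there is a constant $C_v$ with

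$$
\|v\cdot\psi(0)\|_{L^2(\Omega)}\le C_v\|K^\top\psi\|_{L^2(q)}\qquad\text{for all }\psi\text{ as in (9)}.
$$

This is a linear subspace of $\mathbb R^p$, hence closed, and (9) says that $V=\mathbb R^p$. Let $k\in C^p([0,T];\mathbb R^p)$ be any column of $K$. By (c) and continuity, it suffices to find, in each nonempty open interval $I\subset(0,T)$, a point $t_0$ with $k(t_0)\in V$.

If $k\equiv0$ on $I$, any point will do. Otherwise, let $r\le p$ be the largest integer such that $k,k',\dots,k^{(r-1)}$ are linearly independent at some point $t_0\in I$. They remain independent near $t_0$. There $k^{(r)}$ is a combination of them with continuous coefficients, by maximality if $r<p$ and by dimension if $r=p$.

Thus $E=(k|k'|\cdots|k^{(r-1)})$ satisfies $E'=E\Theta$ near $t_0$, with $\Theta$ a continuous $r\times r$ matrix. Let $\gamma$ solve $\gamma'=-\Theta\gamma$ with $\gamma(t_0)=(1,0,\dots,0)^\top$. Then $E\gamma$ is constant, so

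$$
k(t_0)=\sum_{j<r}\gamma_j(t)\,k^{(j)}(t). \tag{11}
$$

Choose an open interval $J\subset I$ around $t_0$ on which $\Theta$ and $\gamma$ are defined and bounded, and a nonempty open cylinder $q'\Subset\omega\times J$. Since $(\partial_t+\Delta)\psi=0$, the functions $g_j=k^{(j)}\cdot\psi$ satisfy the hypotheses of the lemma in $\omega\times J$, with $\kappa$ independent of $\psi$.

Apply (10) to $\eta=k(t_0)\cdot\psi$, then (11), and then the lemma:

$$
\|k(t_0)\cdot\psi(0)\|_{L^2(\Omega)}
\le C\|k(t_0)\cdot\psi\|_{L^2(q')}
\le C\sum_{j<r}\|g_j\|_{L^2(q')}
\le C\|k\cdot\psi\|_{L^2(q)}.
$$

Since $k\cdot\psi$ is a component of $K^\top\psi$, this shows that $k(t_0)\in V$. $\blacksquare$

**Remark (variable coefficients).** Remark 2 of [1] replaces $-\Delta$ by a scalar operator $L=-\operatorname{div}(a\nabla)+b\cdot\nabla+b_0$. Suppose its coefficients are bounded functions of $(x,t)$, with $a$ symmetric and uniformly elliptic. The lemma then holds for weak solutions of $(\partial_t-L^*)g_i=g_{i+1}$. In (8), the principal term becomes $\sum\beta_{ij}\,a\,d_i\cdot d_j$, which is still coercive. The new terms are bounded by $C(|d|+|w|+|w||\nabla\tau|/\tau)|w|$ and are absorbed in the same way.

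The rest of the proof uses only two properties of the scalar equation: the observability inequality (10), and the density of the range of the evolution operator from time $0$ to time $T$. So Theorem 2 holds for every such $L$ with these two properties. So does Theorem 1, because for constant matrices the span in (c) is $\Pi X$.
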